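\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

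\begin{document}

\title[From congruences to extensions]{From congruences to extensions
  of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  If two non-isogenous elliptic curves over a number field have
  congruent numbers of points modulo $m$ at almost all primes, then,
  after an isogeny of one of them, $m$ divides the order of their group
  of extensions.  We prove this converse to a theorem of Papanikolas
  and Ramachandran, give sharp bounds for the exponent of the group,
  and extend their theorem to every prime of good reduction.  We also
  treat modular Jacobians and abelian varieties of higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

M.~Papanikolas and N.~Ramachandran \cite{PR} found that an extension of
one elliptic curve by another over a number field forces a congruence
between their numbers of points over finite fields (see
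Theorem~\ref{T:PR}).  In this paper we go in the opposite direction and
construct extensions from congruences.

Let $A$ and $B$ be non-isogenous elliptic curves over a number field
$K$, and let $m$ be the largest integer such that
$\#\tA(\FF_\fp)\equiv\#\tB(\FF_\fp) \pmod m$ for almost all $\fp$.  The
number $m$ depends only on the isogeny classes, while the finite group
$\Ext^1_K(A,B)$ does not.  For this reason it is suggested in
\cite{PR} to use the least common multiple $e^*$ of the exponents of the
groups $\Ext^1_K(A',B')$, with $A'$ and $B'$ isogenous to $A$ and $B$.
Their theorem gives $e^*\mid m$.

Two cases of a converse follow from standard results.  The
Brauer--Nesbitt theorem shows that $m$ and $e^*$ have the same prime
divisors, and a theorem of H.~Carayol \cite{carayol} shows that they
have the same $\ell$-part if the $\ell$-torsion of $A$ is absolutely
irreducible.  Without irreducibility, the closest earlier work concerns
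a single curve.  N.~Katz \cite{katz} proved that if $n$ divides almost
all $\#\tA(\FF_\fp)$, then $n$ divides the order of the rational torsion
subgroup of an isogenous curve.  A.~Ophir and A.~Weiss \cite{OW}, after
J.~Bella\"iche and G.~Chenevier \cite{BC}, studied two-dimensional
representations congruent to any sum of two characters.  Our results
need no hypothesis on residual representations.  They are as follows.
\begin{itemize}
\item (Theorem~\ref{T:Order}) There is a curve $B'$ isogenous to $B$
  with $m\mid\#\Ext^1_K(A,B')$.

\item (Theorem~\ref{T:Exp}, Corollary~\ref{C:Q}) One has
  $e^*\mid m\mid (e^*)^2$, and over $\QQ$ either $m=e^*$ or $m=2e^*$.
  Both statements are sharp.

\item (Theorem~\ref{T:AllPrimes}) The congruence of \cite{PR} holds at
  all primes of good reduction, whatever the ramification, up to an
  explicit factor which cannot be lowered in general.

\item (Theorems~\ref{T:ModOrder}, \ref{T:ModExp}) The congruence moduli
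  of an elliptic curve over $\QQ$, which are upper bounds for exponents
  of $\Ext$-groups in \cite{PR}, also give lower bounds.

\item (Theorem~\ref{T:Higher}) In dimension $g$, a congruence of
  Frobenius polynomials modulo $m$ implies
  $m\mid(\#\Ext^1_K(A',B'))^{2g-1}$ for some $A'$ and $B'$ isogenous to
  $A$ and $B$.
\end{itemize}
We do not know whether the power $2g-1$ in the last result can be
replaced by $1$ when $g\geq2$.

\section{Preliminaries} \label{S:pre}

\subsection*{Extensions over number fields}

Throughout, $K$ is a number field with absolute Galois group $G_K$, and
isogenies are defined over $K$.  We write $A_n$ for the $n$-torsion of
$A$ and $e(A,B)$ for the exponent of $\Ext^1_K(A,B)$, the group of
extensions of $A$ by $B$ as commutative group schemes over $K$.

\begin{theorem}[(a) Milne--Ramachandran {\cite[Thm.~2]{PR}}; (b)
  Papanikolas--Ramachandran {\cite[Thm.~4]{PR}}] \label{T:PR}
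  Let $A$ and $B$ be abelian varieties over $K$.
\begin{enumerate}
\item[(a)] There are only finitely many classes in $\Ext^1_K(A,B)$.
\item[(b)] Assume that $A$ and $B$ are elliptic curves.  If every prime
  of $K$ above $p$ is a prime of good reduction for both and has
  ramification index less than $p-1$, then $e(A,B)$ divides
  $\#\tA(\FF_\fp)-\#\tB(\FF_\fp)$ for all $\fp\mid p$.
\end{enumerate}
\end{theorem}

Suppose that $\Hom_K(A,B)=0$.  The Kummer sequence identifies the
$n$-torsion of $\Ext^1_K(A,B)$ with $\Hom_K(A_n,B_n)$ \cite[\S2]{PR}.
Hence the $\ell$-primary part is
\begin{equation} \label{E:Ext}
  \Ext^1_K(A,B)(\ell)\cong\Hom_{G_K}(T_\ell A,\,V_\ell B/T_\ell B),
\end{equation}
where $V_\ell=T_\ell\otimes\QQ_\ell$.  Every $G_K$-stable lattice in
$V_\ell A$ or $V_\ell B$ is the Tate module of a variety related to $A$
or $B$ by an isogeny of $\ell$-power degree.  We may therefore choose
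isogenies one prime at a time, by choosing lattices.

\subsection*{Lattices and left ideals}

Let $V$ and $W$ be finite-dimensional $\QQ_\ell$-vector spaces, and let
$R\subseteq\End(V)\times\End(W)$ be a $\ZZ_\ell$-subalgebra which is
finitely generated as a module.  Subscripts, as in $\tr_V$ and $\det_W$,
indicate the space on which an element acts.  Lattices have full rank,
and for any two lattices in $W$ we put
$[M_1:M_0]=[M_1:M_1\cap M_0]/[M_0:M_1\cap M_0]$.

The main example is $V=V_\ell A$ and $W=V_\ell B$, with $R$ the image of
$\ZZ_\ell[G_K]$; we call it the \emph{Galois case}.  There $V$ is
semisimple \cite{faltings}, so for $v\in V$ the module $Rv=R/\Ann(v)$ is
a direct summand of a stable lattice.  By \eqref{E:Ext}, each stable
lattice $M\subset W$ then gives an injection
\begin{equation} \label{E:Cyclic}
  \Hom_R(R/\Ann(v),\,W/M)\hookrightarrow\Ext^1_K(A',B')
\end{equation}
for some $A'$ and $B'$ isogenous to $A$ and $B$.

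\begin{lemma} \label{L:Index}
  Let $I$ be a left ideal of $R$, and let $M_0,M_1\subset W$ be
  lattices, not necessarily stable, with $IM_1\subseteq M_0$.  Then
  there is an $R$-stable lattice $M$ with
  $\#\Hom_R(R/I,W/M)\geq[M_1:M_0]$.
\end{lemma}

\begin{proof}
  Choose a stable lattice $M_2\subseteq M_0$ and put $M=IM_1+M_2$.  This
  is stable and contained in $M_0$.  The group $\Hom_R(R/I,W/M)$
  consists of the elements of $W/M$ killed by $I$.  It contains
  $(M_1+M)/M$, whose order is at least $[M_1:M]\geq[M_1:M_0]$.
\end{proof}

The next lemma is a version, for an arbitrary left ideal, of Katz's
result \cite[Thm.~1]{katz}, which concerns the augmentation ideal of a
group.

\begin{lemma} \label{L:Katz}
  Suppose that $\dim W=2$, and let $c\geq0$.
\begin{enumerate}
\item[(a)] If $\cN\subset\End(W)$ is a finitely generated
  $\ZZ_\ell$-module with $\det(\cN)\subseteq\ell^c\ZZ_\ell$, then there
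  are lattices with $\cN M_1\subseteq M_0$ and $[M_1:M_0]=\ell^c$.
\item[(b)] If $I$ is a left ideal of $R$ with
  $\det_W(I)\subseteq\ell^c\ZZ_\ell$, then there is a stable lattice $M$
  such that $H=\Hom_R(R/I,W/M)$ has order at least $\ell^c$.  If $H$ is
  finite, then
  \[
    H\cong\ZZ/\ell^i\times\ZZ/\ell^j,\qquad i\geq j,\quad i+j\geq c,
    \quad \tr_W(I)\subseteq\ell^j\ZZ_\ell.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
  (a) Start with any lattices such that $\cN M_1\subseteq M_0$ and
  $[M_1:M_0]=\ell^d$ with $d\leq c$.  If $d<c$, then all the maps
  $M_1/\ell M_1\to M_0/\ell M_0$ induced by $\cN$ are singular.  Two
  $2\times2$ matrices of rank one with different kernels and different
  images have an invertible sum.  So these maps either kill a common
  line or have image in a common line.  In the first case we enlarge
  $M_1$, and in the second we shrink $M_0$, by index $\ell$.  This raises
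  $d$ by one and preserves $\cN M_1\subseteq M_0$.

  (b) The first assertion follows from (a) and Lemma~\ref{L:Index}.  A
  finite subgroup $H$ of $W/M$ has the stated shape and contains
  $\ell^{-j}M/M$.  Thus $IM\subseteq\ell^jM$, which gives the assertion
  on traces.
\end{proof}

We will use the following identities for $2\times2$ matrices:
\begin{gather}
  \det(x+y)=\det x+\det y+\tr x\tr y-\tr xy, \label{E:Det}\\
  x^2=(\tr x)x-\det x,\qquad
  xy+yx=(\tr x)y+(\tr y)x+\tr xy-\tr x\tr y. \label{E:CH}
\end{gather}
By \eqref{E:Det}, when $\dim V=\dim W=2$, congruences
$\tr_V\equiv\tr_W$ and $\det_V\equiv\det_W$ on a multiplicatively closed
subset of $R$ extend to its $\ZZ_\ell$-span.

\section{Congruences between elliptic curves} \label{S:Cong}

In this section $A$ and $B$ are non-isogenous elliptic curves over $K$.
Let $m=m(A,B)$ be the largest integer such that
\[
  \#\tA(\FF_\fp)\equiv\#\tB(\FF_\fp)\pmod m
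\]
for all $\fp$ in a set of density one.  By Chebotarev's theorem,
$\ell^c\mid m$ if and only if the traces of $G_K$ on $T_\ell A$ and
$T_\ell B$ agree modulo $\ell^c$.  In particular $m$ exists, since by
\cite{faltings} the two counts differ at infinitely many primes.  Let
$e^*$ be the least common multiple of the numbers $e(A',B')$ for $A'$
and $B'$ isogenous to $A$ and $B$.

For a prime $\fp\mid p$ of $K$ with ramification index $e_\fp$, put
\[
  w_\fp:=\max\{\,p^s : s\geq0,\ \varphi(p^s)\leq e_\fp\,\},
\]
where $\varphi$ is Euler's function.  Thus $w_\fp=1$ exactly when
$e_\fp<p-1$.

\begin{proposition} \label{P:Sat}
  Let $X$ be an abelian variety over $K$ with good reduction $\tX$ at
  $\fp$.  If $u\in\End_K(X)\otimes\QQ$ reduces to an endomorphism of
  $\tX$, then $w_\fp u\in\End_K(X)$.
\end{proposition}

This is a quantitative form of the rigidity argument of Serre--Tate
theory.  Comparable bounds for finite flat group schemes are due to
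M.~Bondarko and to A.~Vasiu and T.~Zink; see \cite{VZ}.  It allows us to
remove the ramification hypothesis from Theorem~\ref{T:PR}(b).

\begin{theorem} \label{T:AllPrimes}
  For every prime $\fp$ at which $A$ and $B$ have good reduction,
  \[
    e^*\mid w_\fp\bigl(\#\tA(\FF_\fp)-\#\tB(\FF_\fp)\bigr).
  \]
\end{theorem}

Our main result is the converse.

\begin{theorem} \label{T:Order}
  There is an elliptic curve $B'$ isogenous to $B$ such that
  \[
    m(A,B)\mid\#\Ext^1_K(A,B').
  \]
\end{theorem}

The exponent can be smaller than $m$, and the following invariant limits
the difference.  Let $\kappa_\ell(A)\leq\infty$ be the minimum of
$\ord_\ell(\tr x)$ over the elements $x$ of determinant zero in the
image of $\ZZ_\ell[G_K]$ in $\End(T_\ell A)$.  It vanishes if some
element of $G_K$ has distinct eigenvalues in $\FF_\ell$ on $A_\ell$, by
Hensel's lemma.  It also vanishes if $A_\ell$ is absolutely irreducible,
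since the image is then all of $\End(T_\ell A)$.

\begin{theorem} \label{T:Exp}
  One has
  \[
    e^*\mid m\mid(e^*)^2,
  \]
  and $\ord_\ell(m/e^*)\leq\kappa_\ell(A)$ for every prime $\ell$.
\end{theorem}

\begin{corollary} \label{C:Q}
  Let $K=\QQ$, and let $\sum a_nq^n$ and $\sum b_nq^n$ be the newforms
  of $A$ and $B$, of levels $N_A$ and $N_B$.
\begin{enumerate}
\item[(a)] Either $m=e^*$ or $m=2e^*$.  If $[\QQ(A_2):\QQ]=6$, then
  $m=e^*$.
\item[(b)] For all $n$ prime to $N_AN_B$, one has
  $2a_n\equiv2b_n\pmod{e^*}$.
\end{enumerate}
\end{corollary}

\begin{remark}
  Part (a) holds, with the same proof, over any field $K$ with a real
  place.  The two bounds in Theorem~\ref{T:Exp} have the same shape as
  those in the version of Ribet's lemma in \cite[Thm.~1.2]{OW}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P:Sat}]
  Write $u=h/n$ with $h\in\End_K(X)$.  Let $\cO$ be the ring of integers
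  of an algebraic closure of $K_\fp$, with $\ord(p)=1$.  A point $P$ of
  $X_n$ extends to an $\cO$-point of the abelian scheme.  Modulo
  $\fp\cO$ it is an $n$-torsion point of $\tX$, so it is killed by the
  reduction of $h$.  Therefore $h(P)$ is a torsion point of the formal
  group with $\nu(h(P))\geq1/e_\fp$, where $\nu$ denotes the least
  valuation of a coordinate.  Its order is a power $p^s$ of $p$.

  In the formal group, multiplication by $p$ has linear term $p$, and
  its terms of degree less than $p$ are divisible by $p$.  If $Q\neq0$
  and $\nu(Q)>1/(p-1)$, it follows that $\nu(pQ)=\nu(Q)+1$, so $Q$ has
  infinite order.  A nonzero torsion point thus has $\nu(Q)\leq1/(p-1)$,
  and then $\nu(pQ)\geq p\,\nu(Q)$.  If $s\geq1$, we obtain
  \[
    p^{s-1}/e_\fp\leq\nu(p^{s-1}h(P))\leq1/(p-1).
  \]
  Hence $p^s\mid w_\fp$.  So $w_\fp h$ kills $X_n$ and is divisible by
  $n$ in $\End_K(X)$.
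\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AllPrimes}]
  Since the counts are invariant under isogeny, it is enough to bound
  the order of an extension $0\to B\to X\to A\to0$.  The abelian surface
  $X$ is isogenous to $A\times B$ and so has good reduction at $\fp$.
  Let $\eps\in\End_K(X)\otimes\QQ$ be the projector onto $B$.  If $a$
  and $b$ are the traces of Frobenius of $\tA$ and $\tB$, and $\pi$ and
  $\bar\pi$ are the Frobenius and Verschiebung of $\tX$, then
  $(b-a)\eps$ reduces to $\pi+\bar\pi-a$.  By Proposition~\ref{P:Sat},
  $t\eps$ is an endomorphism of $X$ for $t=w_\fp(b-a)$.  It is a
  homomorphism $X\to B$ which restricts to multiplication by $t$ on $B$.
  Therefore $t$ kills the class of $X$.
\end{proof}

Theorem~\ref{T:Order} rests on the following statement about the
algebras $R$ of \S\ref{S:pre}.

\begin{proposition} \label{P:Local}
  Suppose that $\dim V=\dim W=2$ and that $\tr_V\equiv\tr_W$ and
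  $\det_V\equiv\det_W$ modulo $\ell^c$ on $R$.  For every stable lattice
  $L\subset V$ there is a stable lattice $M\subset W$ with
  $\#\Hom_R(L,W/M)\geq\ell^c$.
\end{proposition}

\begin{proof}
  We use induction on $c$, the case $c\leq0$ being trivial.  If some
  element of $R$ is not scalar on $L/\ell L$, then it has a cyclic
  vector there, so $L=Rv$ for some $v$.  Since $\det_V$ vanishes on
  $\Ann(v)$, Lemma~\ref{L:Katz}(b) with $I=\Ann(v)$ gives the result.

  Otherwise $R=\ZZ_\ell+\fm$, where $\fm$ is the annihilator of
  $L/\ell L$, and $\det_V(\fm)\subseteq\ell^2\ZZ_\ell$.  If $c=1$, apply
  Lemma~\ref{L:Katz}(b) to $I=\fm$ and note that $R/\fm$ is a quotient
  of $L$.

  Now let $c\geq2$ and put $\cN=\ell^{-1}\fm$.  This module contains $1$
  and preserves $L$, and $\det_W(\cN)\subseteq\ZZ_\ell$.
  Lemma~\ref{L:Katz}(a) gives lattices in $W$ with
  $\cN M_1\subseteq M_0$ and $[M_1:M_0]=1$.  As $1\in\cN$, we have
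  $M_1=M_0$.  So $\cN$ generates an algebra $R'\supseteq R$ which
  preserves lattices in both spaces, and $R'$ is finitely generated as a
  module.

  We claim that traces and determinants on $V$ and $W$ are congruent
  modulo $\ell^{c-4}$ on $R'$.  This is clear for determinants of
  elements of $\cN$, and for traces of products of at most four elements
  of $\cN$.  By \eqref{E:Det}, it suffices to treat traces of longer
  products.  By \eqref{E:CH}, any word in three $2\times2$ matrices
  $x_1,x_2,x_3$ is a linear combination of the words
  $x_1^{i_1}x_2^{i_2}x_3^{i_3}$ with $i_k\in\{0,1\}$, whose coefficients
  are universal integral polynomials in the quantities $\tr x_i$,
  $\det x_i$ and $\tr x_ix_j$.

  The image of $\cN$ in $\End(V)$ has rank at most four, and $1$ is not
  divisible by $\ell$ in it.  Hence $\cN$ is spanned by $1$, by three
  elements $x_1,x_2,x_3$, and by elements $z$ which kill $V$.  The
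  congruence for words in the $x_i$ follows from what we have just said.
  Any other word has the same traces as a word $zy$ with $y\in R'$, and
  $\tr_V(zy)=0$.  The image of $\cN$ in $\End(W)$ is also spanned by $1$
  and three elements.  So $y$ acts on $W$ as a $\ZZ_\ell$-linear
  combination of products $y'$ of at most three elements of $\cN$.  For
  each of these, $\tr_W(zy')\equiv\tr_V(zy')=0$.  This proves the claim.

  By induction there is an $R'$-stable lattice $M$ with
  $\#\Hom_{R'}(L,W/M)\geq\ell^{c-4}$.  Since $R=\ZZ_\ell+\ell\cN$, a
  linear map $\phi:L\to W/M$ commutes with $R$ if and only if $\ell\phi$
  commutes with $R'$.  Multiplication by $\ell$ on
  $\Hom(L,W/M)\cong(\QQ_\ell/\ZZ_\ell)^4$ is surjective with kernel of
  order $\ell^4$.  Therefore
  \[
    \#\Hom_R(L,W/M)=\ell^4\cdot\#\Hom_{R'}(L,W/M)\geq\ell^c.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Order}]
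  For $\ell\mid m$, consider the Galois case and put $c=\ord_\ell m$.
  On $G_K$ the traces agree modulo $\ell^c$, and both determinants are
  the cyclotomic character.  By \eqref{E:Det}, the hypothesis of
  Proposition~\ref{P:Local} holds.  Apply it with $L=T_\ell A$ and use
  \eqref{E:Ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Exp}]
  Theorem~\ref{T:PR}(b) gives $e^*\mid m$.  Keep the notation of the
  previous proof and put $n=\ord_\ell e^*$, so that $n\leq c$.  For any
  $v\neq0$ in $V$, Lemma~\ref{L:Katz}(b) applies to $I=\Ann(v)$.  By
  \eqref{E:Cyclic}, the resulting group $H$ is finite and $j\leq i\leq n$.
  Hence $c\leq n+j\leq2n$.

  If $\kappa_\ell(A)$ is finite, choose $x\in R$ with $\det_Vx=0$ and
  $\ord_\ell(\tr_Vx)=\kappa_\ell(A)$, and take $v$ in its kernel.  Then
  $x\in I$, so $\ell^j$ divides $\tr_Wx$.  As $j\leq c$, it also divides
  $\tr_Vx$.  Thus $c-n\leq j\leq\kappa_\ell(A)$.
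\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Q}]
  If $\sigma$ is a complex conjugation, then $1-\sigma$ has determinant
  $0$ and trace $2$ on $T_\ell A$.  So $\kappa_\ell(A)\leq\ord_\ell2$.
  If $[\QQ(A_2):\QQ]=6$, then $A_2$ is absolutely irreducible and
  $\kappa_2(A)=0$.  Now (a) follows from Theorem~\ref{T:Exp}.  Since
  $w_2=2$ and $w_p=1$ for odd $p$, Theorem~\ref{T:AllPrimes} gives
  $a_p\equiv b_p$ modulo $e^*/\gcd(2,e^*)$ for all $p\nmid N_AN_B$.  The
  Hecke relations then give (b).
\end{proof}

\begin{example}
  The factor $w_\fp$ in Theorem~\ref{T:AllPrimes} cannot be lowered in
  the following cases.

  (i) Let $K=\QQ$ and $p=2$.  The curves
  \[
    A_0: y^2+xy+y=x^3+x^2,\qquad B: y^2+xy=x^3+x^2-19x+22
  \]
  have discriminants $-15$ and $3\cdot13^4$, and they have the points
  $(0,0)$ and $(6,10)$ of order $4$.  Put $A=A_0/\langle(0,0)\rangle$.
  The dual isogeny maps $A_4$ onto $\langle(0,0)\rangle$, which embeds in
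  $B_4$.  So $4\mid e(A,B)$, whereas $\#\tA(\FF_2)=4$ and
  $\#\tB(\FF_2)=2$.

  (ii) Let $p\geq5$ and $s\geq1$, and put $q=p^{2s}$ and $b=(p^s+1)/2$.
  By Deuring's theorem there are ordinary elliptic curves over $\FF_q$
  with traces $2$ and $b$.  Lift them to curves $A$ and $B$ over a number
  field $K_0$ which has an unramified prime with residue field $\FF_q$.
  Over the completion of $K_1=K_0(\mu_{p^s})$ above this prime, the
  \'etale quotient of $A_{p^s}$ and the connected subgroup of $B_{p^s}$
  are unramified cyclic Galois modules of order $p^s$.  Frobenius acts
  on them by $2$ and by $b^{-1}\equiv2$, so they are isomorphic.  Let
  $K$ be the decomposition field in $K_1(A_{p^s},B_{p^s})/K_1$ of a prime
  above the given one, and let $\fp$ be its restriction to $K$.  Then
  $w_\fp=p^s$ divides $e(A,B)$, but
  $\#\tA(\FF_\fp)-\#\tB(\FF_\fp)=b-2$ is prime to $p$.
\end{example}

\begin{example}
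  We show that Theorems~\ref{T:Order} and~\ref{T:Exp} and
  Corollary~\ref{C:Q}(a) are sharp.

  (i) Let $A/\QQ$ have a rational point of order $2$, and let $B$ be its
  twist by a quadratic character ramified at an odd prime $p\nmid N_A$.
  Almost all traces of Frobenius of $A$ are even, and those of $B$ agree
  with them up to sign, so $4\mid m$.  Some element of inertia at $p$
  acts by $1$ on $V_2A$ and by $-1$ on $V_2B$, so $4\nmid e^*$ by
  \eqref{E:Ext}.  Thus $m=2e^*$.

  (ii) Take $A$ and $B$ over $\QQ$ without complex multiplication and
  not isogenous over $\overline\QQ$.  For large $\ell$, the image of
  $G_\QQ$ is the group of all $(g,h)\in\GL_2(\ZZ_\ell)^2$ with
  $\det g=\det h$, by \cite[Thm.~6]{serre} and \cite{faltings}.  Given
  $n\geq1$ and $0\leq k\leq n$, let $K$ be the field cut out by the
  subgroup
  \[
    g\equiv1\pmod{\ell^k},\qquad h\equiv g\pmod{\ell^n}.
  \]
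  Write $h=g(1+\ell^nY)$.  Then $\ell^n\mid\tr Y$, so
  $\tr h-\tr g=\ell^n\tr(gY)$ is divisible by $\ell^{n+k}$.  It equals
  $\ell^{n+k}$ for $g=1+\ell^kE_{12}$ and $Y=E_{21}$, where the $E_{ij}$
  are the matrix units.  So $\ord_\ell m=n+k$.

  Clearly $\ell^n\mid e^*$.  On the other hand, the image of $G_K$
  contains $(1,1+\ell^nY)$ for every nilpotent integral matrix $Y$.  So
  if $w\in W$ represents a value of an equivariant map $L\to W/M$, then
  $\ell^nYw\in M$.  We can write $w=Yw-Y'w$ with $Y$ and $Y'$ nilpotent
  and integral: when $w$ is a multiple of the first basis vector, as we
  may assume, take
  $Y=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ and
  $Y'=E_{21}$.  Hence $\ell^nw\in M$, and $\ord_\ell e^*=n$.  Every pair
  of valuations allowed by $e^*\mid m\mid(e^*)^2$ therefore occurs.  In
  particular, the order cannot be replaced by the exponent in
  Theorem~\ref{T:Order}.

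  (iii) With the same curves, let $K$ correspond to the pairs $(g,h)$
  which modulo $\ell$ are upper triangular with equal diagonals.  Then
  $\ell\mid m$.  An equivariant map $\phi:A_\ell\to B_\ell$ satisfies
  $\phi E_{12}=E_{12}\phi=0$ and commutes with diagonal matrices, so
  $\phi=0$.  Thus the isogeny in Theorem~\ref{T:Order} is necessary.
\end{example}

\section{Modular Jacobians and congruence moduli} \label{S:Mod}

We next apply these methods to the $\Ext$-groups attached in
\cite[\S4]{PR} to a modular parametrization.

Let $A/\QQ$ be an optimal elliptic curve of conductor $N$ and modular
degree $d_A$, and let $C$ be the kernel of $J_0(N)\to A$.  Let $\TT$ be
the Hecke algebra of $J_0(N)$, and let $\TT'$ be the subring generated by
the $T_n$ with $n$ prime to $2N$.  Denote the annihilators of $A$ and $C$
in these rings by $I_A,I_C$ and $I_A',I_C'$.  As in the proofs in
\cite[\S4]{PR}, we take the congruence modulus and the restricted
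congruence modulus to be
\[
  m_A=\#\,\TT/(I_A+I_C),\qquad r_A=\#\,\TT'/(I_A'+I_C').
\]
Both quotient rings are cyclic.  Write $\Ext^1_{\QQ,\TT}$ for extensions
of commutative group schemes with an action of $\TT$.  It is shown in
\cite[Thms.~6, 7]{PR} that the exponents of $\Ext^1_{\QQ,\TT}(A,C)$ and
$\Ext^1_\QQ(A,C)$ are multiples of $d_A$ which divide $m_A$ and $r_A$
respectively.  A.~Agashe, K.~Ribet and W.~Stein \cite{ARS} proved that
$\ord_pd_A=\ord_pm_A$ when $p^2\nmid N$, and showed that this can fail
when $p^2\mid N$.  The following lower bounds hold for every $N$.

\begin{theorem} \label{T:ModOrder}
  There is a curve $A'$ isogenous to $A$ such that the odd part of $m_A$
  divides $\#\Ext^1_{\QQ,\TT}(A',C)$.  There is also a curve $A''$
  isogenous to $A$ such that the odd part of $r_A$ divides
  $\#\Ext^1_\QQ(A'',C)$.
\end{theorem}

If $C$ is also allowed to vary, we can include the prime $2$ and control
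the exponent.

\begin{theorem} \label{T:ModExp}
  Let $A'$ and $C'$ range over the abelian varieties over $\QQ$ which
  are $\TT$-equivariantly isogenous to $A$ and $C$.  Then $m_A$ kills
  every group $\Ext^1_{\QQ,\TT}(A',C')$.  One of these groups has order
  divisible by $m_A$ and exponent $m_A$ or $m_A/2$.  The same statements
  hold for $r_A$ and $\Ext^1_\QQ(A',C')$, with arbitrary isogenies.
\end{theorem}

\begin{remark}
  M.~Hamidi \cite[\S3]{hamidi} realizes the local congruence exponent as
  a modular exponent on a variety isogenous to the Jacobian over a
  finite extension of $\QQ$.  In Theorem~\ref{T:ModExp} the isogenies
  must be defined over $\QQ$.
\end{remark}

We treat the two moduli together, and we may assume $C\neq0$.  Fix $\ell$,
and put $V=V_\ell C$ and $W=V_\ell A$.  Then
$\TT\otimes\QQ_\ell=E\times\QQ_\ell$, where $E$ acts faithfully on $V$.
We use the following standard facts \cite[\S\S1.6, 1.7, 3.1]{DDT}.  The
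module $V\oplus W$ is free of rank two over $E\times\QQ_\ell$.  A
Frobenius element at $p\nmid\ell N$ has trace $T_p$ and determinant $p$
on it.  Its reduction modulo each maximal ideal of $E\times\QQ_\ell$ is
an irreducible representation of $G_\QQ$.

In the case of $m_A$, let $R$ be generated over $\ZZ_\ell$ by $G_\QQ$ and
$\TT$, and put $S=\TT\otimes\ZZ_\ell$ and $c=\ord_\ell m_A$.  In the case
of $r_A$, let $R$ be generated by $G_\QQ$, and put
$S=\TT'\otimes\ZZ_\ell$ and $c=\ord_\ell r_A$.  By Chebotarev's theorem
and \eqref{E:Det}, the trace and determinant over $E\times\QQ_\ell$ of
every element of $R$ lie in $S$.  By the definition of $c$,
\begin{equation} \label{E:Cong}
  \text{an element of $S$ which kills $V$ acts on $W$ by a multiple of
  $\ell^c$.}
\end{equation}

Formula \eqref{E:Ext} also holds $\TT$-equivariantly \cite[\S4]{PR}.
The Weil pairing, twisted by the Atkin--Lehner involution, identifies $V$
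and $W$ with their Cartier duals, compatibly with $G_\QQ$ and $\TT$.  By
transposition, the $\ell$-primary part of the $\Ext$-group of $(A',C')$
is $\Hom_R(L,W/M)$, where $L\subset V$ and $M\subset W$ are the lattices
dual to $T_\ell C'$ and $T_\ell A'$.  All pairs of $R$-stable lattices
arise in this way.  Finally, let $\sigma$ be a complex conjugation.  Its
two eigenspaces in $V\oplus W$ are free of rank one over
$E\times\QQ_\ell$.

\begin{proof}[Proof of Theorem~\ref{T:ModExp}]
  Let $X$ be a $\TT$-equivariant extension of $A'$ by $C'$, and choose
  $t\in I_C$ acting on $A$ as $m_A$.  Then $m_A-t$ maps $X$ to $C'$ and
  restricts to $m_A$ on $C'$, so $m_A$ kills the class of $X$.  If $X$ is
  an arbitrary extension, it is isogenous to $J_0(N)$.  For $p\nmid2N$,
  the element $T_p\in\End_\QQ(X)\otimes\QQ$ reduces modulo $p$ to
  $\pi+\bar\pi$, by the Eichler--Shimura relation.  By
  Proposition~\ref{P:Sat}, the ring $\TT'$ acts on $X$, and the same
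  argument shows that $r_A$ kills the class.

  For the lower bounds, let $v$ generate the $+1$ eigenspace of $\sigma$
  in $V$ over $E$, and let $I$ be its annihilator in $R$.  As $v$ is part
  of an $E$-basis, elements of $I$ have $E$-determinant zero on $V$.  So
  $\det_W(I)\subseteq\ell^c\ZZ_\ell$ by \eqref{E:Cong}.  The module $Rv$
  is a direct summand of a stable lattice.  In the case of $r_A$ this
  follows from semisimplicity.  In the case of $m_A$ it is itself a
  lattice, by irreducibility and Nakayama's lemma over $E$.  Thus the
  group $H\cong\ZZ/\ell^i\times\ZZ/\ell^j$ of Lemma~\ref{L:Katz}(b) embeds
  in one of our $\Ext$-groups.  Its order is at least $\ell^c$.  Since
  $1-\sigma\in I$ has trace $2$ on $W$, we have $j\leq\ord_\ell2$, and
  hence $i\geq c-\ord_\ell2$.
\end{proof}

The determinant in the next proof is the one familiar from Fitting ideal
versions of Ribet's lemma, as in the work of A.~Wiles \cite{wiles}.  The
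point is to choose $M$ so that a single such determinant computes the
order of the group.

\begin{proof}[Proof of Theorem~\ref{T:ModOrder}]
  Let $\ell$ be odd, and let $L$ be the dual of $T_\ell C$.  Put
  $\eps_1=(1+\sigma)/2$ and $\eps_2=(1-\sigma)/2$, and let $f_a$ be a
  basis of $\eps_aW$.  With $r=\dim C$, set $a(j)=2$ for $j\leq r$ and
  $a(j)=1$ for $r<j\leq2r$.  Choose a $\ZZ_\ell$-basis $v_1,\dots,v_{2r}$
  of $L$ with $v_j\in\eps_{a(j)}L$.

  Call a row $(y_j)$ a \emph{relation of type $a$} if
  $y_j\in\eps_aR\eps_{a(j)}$ and $\sum y_jv_j=0$.  The relations of the
  two types span the kernel of $\bigoplus R\eps_{a(j)}\to L$.  A relation
  of type $a$ defines a linear form $\lambda$ on
  $U=\bigoplus\eps_{a(j)}W$ by $\sum y_jw_j=\lambda(w)f_a$.  Let
  $\Lambda_a$ be the $\ZZ_\ell$-module of these forms.  If
  $y\in\eps_1R\eps_2$ and $y'\in\eps_2R\eps_1$ satisfy $yf_2=\beta f_1$
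  and $y'f_1=\gamma f_2$, then multiplying relations by $y$ and $y'$
  gives
  \begin{equation} \label{E:Lambda}
    \beta\Lambda_2\subseteq\Lambda_1,\qquad
    \gamma\Lambda_1\subseteq\Lambda_2.
  \end{equation}
  Nonzero $\beta$ and $\gamma$ occur, because $W$ is irreducible.  The
  common zeros of $\Lambda_1$ and $\Lambda_2$ form the space
  $\Hom_R(L,W)=0$.  So each $\Lambda_a$ is a lattice in the dual of $U$.

  Choose a basis $\lambda_1,\dots,\lambda_{2r}$ of $\Lambda_1$ such that
  the $\ell^{n_i}\lambda_i$ form a basis of $\Lambda_2$, with
  $n_1\leq\dots\leq n_{2r}$.  Rescaling $f_2$ shifts all the $n_i$ by the
  same amount, so we may assume $n_r=0$.  Applying \eqref{E:Lambda} to
  $\lambda_r$ shows that every $\beta$ and $\gamma$ is integral.  The
  diagonal entries of elements of $R$ on $W$ are traces, so they are
  integral too.  Hence $M=\ZZ_\ell f_1\oplus\ZZ_\ell f_2$ is stable.

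  The lattice $\Lambda_1+\Lambda_2$ has a basis consisting of
  $\ell^{n_i}\lambda_i\in\Lambda_2$ for $i\leq r$ and
  $\lambda_i\in\Lambda_1$ for $i>r$.  Take relations giving these forms
  as the rows of a square matrix $Y=(y_{ij})$, so that
  $y_{ij}\in\eps_{a(i)}R\eps_{a(j)}$.  With $U_0=\bigoplus\eps_{a(j)}M$,
  we have
  \[
    \Hom_R(L,W/M)=\{w\in U: Yw\in U_0\}/U_0.
  \]
  The order of this group is the $\ell$-part of the determinant of $Y$
  on $U$.

  Let $\delta\in E\times\QQ_\ell$ be the determinant of $Y$ on the free
  module $\bigoplus\eps_{a(j)}(V\oplus W)$.  Its expansion is a signed
  sum of products of cycles $y_{i_1i_2}y_{i_2i_3}\cdots y_{i_ki_1}$.  Each
  cycle lies in some $\eps_aR\eps_a$ and acts on the rank one module
  $\eps_a(V\oplus W)$ by its trace.  Hence $\delta\in S$.  Since $Y$
  kills the column $(v_j)$, the element $\delta$ kills every $v_j$, and
  so it kills $V$.  By \eqref{E:Cong}, the determinant of $Y$ on $U$ is
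  divisible by $\ell^c$.
\end{proof}

\section{Abelian varieties of higher dimension} \label{S:Higher}

Lemma~\ref{L:Katz}(a) is special to dimension two: the skew-symmetric
$3\times3$ matrices are all singular, yet they map no subspace into one
of smaller dimension.  A theorem of H.~Derksen and V.~Makam provides a
substitute.  We state \cite[Thm.~1.8]{DM} together with A.~King's
description of the null cone \cite{king}.

\emph{Let $y_1,\dots,y_h$ be $n\times n$ matrices over an algebraically
closed field, with $n\geq2$.  If $\sum y_i\otimes X_i$ is singular for
all square matrices $X_i$ of size $n-1$, then there is a subspace $U$
with $\dim\sum y_iU<\dim U$.}

Improving a pair of lattices by means of such subspaces is also the idea
behind H.~Hirai's algorithm \cite{hirai} for degrees of noncommutative
determinants.

\begin{theorem} \label{T:Higher}
  Let $A$ and $B$ be abelian varieties of dimension $g$ over $K$ with
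  $\Hom_K(A,B)=0$.  Suppose that their characteristic polynomials of
  Frobenius are congruent modulo $m$ at a set of primes of density one.
  Then there are $A'$ and $B'$ isogenous to $A$ and $B$ such that
  \[
    m\mid\bigl(\#\Ext^1_K(A',B')\bigr)^{2g-1}.
  \]
\end{theorem}

\begin{proof}
  Fix $\ell$, consider the Galois case, and put $c=\ord_\ell m$ and
  $k=2g-1$.  Choose $v\neq0$ in $V$, and let $y_1,\dots,y_h$ span
  $I=\Ann(v)$ over $\ZZ_\ell$.  Take lattices in $W$ with
  $IM_1\subseteq M_0$ and $[M_1:M_0]=\ell^d$.  By Lemma~\ref{L:Index} and
  \eqref{E:Cyclic}, it suffices to show that $d$ can be increased as long
  as $kd<c$.

  Let $\cO$ be the ring of integers of the maximal unramified extension
  of $\QQ_\ell$.  For $k\times k$ matrices $X_i$ over $\cO$, put
  $Y=\sum y_i\otimes X_i$.  This is a finite sum of terms $\tau\otimes Z$
  with $\tau\in G_K$ and $Z$ integral, and products of such terms have
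  the same form.  By Amitsur's formula \cite{amitsur}, the determinant
  of a sum is a universal integral polynomial in the coefficients of the
  characteristic polynomials of products of the summands.  For
  $\tau\otimes Z$ these coefficients are universal integral polynomials
  in those for $\tau$ and $Z$.  Chebotarev's theorem therefore gives
  $\det_VY\equiv\det_WY\pmod{\ell^c}$.  Since $Y$ kills $v\otimes\cO^k$,
  we find that $\ell^c$ divides $\det_WY$.

  If $kd<c$, it follows that $Y:M_1\otimes\cO^k\to M_0\otimes\cO^k$ is
  singular modulo $\ell$, for every choice of the $X_i$.  By the theorem
  quoted above, the function $\Delta(U)=\dim U-\dim IU$ on subspaces of
  $M_1\otimes\overline\FF_\ell$ has a positive maximum; here $IU$ is taken
  in $M_0\otimes\overline\FF_\ell$.  Because
  \[
    \Delta(U+U')+\Delta(U\cap U')\geq\Delta(U)+\Delta(U'),
  \]
  there is a largest subspace $U$ attaining the maximum.  It is Galois
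  invariant, and so is defined over $\FF_\ell$.  Replace $M_1$ and $M_0$
  by the preimages of $U$ and $IU$ in them.  The inclusion
  $IM_1\subseteq M_0$ is preserved, and $d$ increases by $\Delta(U)$.
\end{proof}

\end{document}
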